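\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Al}{\Delta_\lambda}
\newcommand{\mat}{\mathcal{M}_r(\C)}
\newcommand{\Dr}{\mathcal{D}_r^*(\C)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

\title{Convergence of iterated $\la$-Aluthge transforms:\\
an elementary proof by spectral idempotents}
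\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\la\in(0,1)$, the $\la$-Aluthge transform sends a complex matrix with polar
decomposition $T=U|T|$ to
$$\Al(T)=|T|^\la U|T|^{1-\la}.$$
Antezana, Pujals and Stojanoff used stable manifolds to show that its iterates
converge for every diagonalizable $T$, and later for every $T$. We deduce both
results from two elementary inequalities for the Frobenius norm. We also recover
their regularity theorems for the limit map $(\la,T)\mapsto\Al^\infty(T)$ on
diagonalizable matrices, with real analyticity in place of smoothness.
\end{abstract}

\section{Introduction.}

Let $T$ be an $r\times r$ complex matrix with polar decomposition $T=U|T|$, and let
$\la\in(0,1)$. The $\la$-Aluthge transform of $T$ and its iterates are
$$
\Al(T)=|T|^\la U|T|^{1-\la},\qquad \Al^0(T)=T,\qquad
\Al^{n+1}(T)=\Al(\Al^n(T)).
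$$
The case $\la=1/2$ goes back to Aluthge \cite{Al}, and Jung, Ko and Pearcy
\cite{JKP} conjectured that its iterates always converge. Ando and Yamazaki
\cite{AY} confirmed this for $r=2$. Huang and Tam \cite{HT} treated, for every
$\la$, the matrices whose eigenvalues have distinct moduli. Antezana, Pujals and
Stojanoff settled the diagonalizable case, in \cite{APS1} for $\la=1/2$ and in
\cite{APS2} for every $\la$, and then the general case in \cite{APS3}. Their method
is to differentiate $\Al$ at the normal matrices, to split the derivative into a
neutral and a contracting part, and to apply a stable manifold theorem.

The aim of this paper is a short proof of the main theorem of \cite{APS2}, including
its uniformity and regularity assertions. Write $\cS(D)$ and $\cU(D)$ for the
similarity and unitary orbits of a matrix $D$, and $\Dr$ for the open set of
invertible matrices with $r$ distinct eigenvalues.

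\begin{main}
For every $r\times r$ matrix $T$ and every $\la\in(0,1)$, the sequence $\Al^n(T)$
converges to a normal matrix $\Al^\infty(T)$. Let $\cX$ be either $\Dr$ or the orbit
$\cS(D)$ of a diagonal matrix $D$. Then the convergence is exponential, uniformly on
compact subsets of $(0,1)\times\cX$, and $(\la,T)\mapsto\Al^\infty(T)$ is real
analytic on $(0,1)\times\cX$. In particular, $\Al^\infty$ is a $C^\infty$ retraction
of $\cS(D)$ onto $\cU(D)$.
\end{main}

This contains Theorems 3.3.1, 4.1.3 and 4.3.1 of \cite{APS2} and the convergence
theorem of \cite{APS3}. Here is the idea. Suppose that $T$ is invertible, put
$T_n=\Al^n(T)$, and let $E_n$ be the spectral idempotent of $T_n$ for a fixed
eigenvalue. The number $\delta_n^2=\|E_n\|_2^2-\rk E_n$ measures how far $E_n$ is
from being an orthogonal projection. The concavity of $t^\la$ and the fact that $E_n$
is a polynomial in $T_n$ give, respectively,
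$$
\delta_n^2-\delta_{n+1}^2\ge a\,\|[T_n^*,E_n]\|_2^2
\qquad\text{and}\qquad
\delta_n\le b\,\|[T_n^*,E_n]\|_2 ,
$$
with $a,b>0$ independent of $n$. So $\delta_n$ and the commutator decay
geometrically. The commutator also bounds $\|E_{n+1}-E_n\|_2$, hence the idempotents
converge, and so does $T_n$. This argument uses neither manifolds nor the derivative
of $\Al$. For the regularity, we show that the iterates still converge when the real
coordinates are allowed to be complex, and apply Weierstrass' theorem on limits of
holomorphic maps.

Several ingredients have antecedents. That the transform does not increase norms of
polynomials in $T$ is known from Okubo \cite{Ok} and Foias, Jung, Ko and Pearcy
\cite{FJKP}. Antezana, Massey and Stojanoff \cite{AMS} showed that
$\|\Al(T)\|_2<\|T\|_2$ unless $T$ is normal, and that the limit points of the
iterates are normal. Lemma \ref{descent} is a quantitative relative of these results.
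The idea that the spectral idempotents converge quickly, even when $T_n$ does not, is
present in \cite{APS3}, where it rests on stable manifolds. The closest work in spirit
is that of Izumi \cite{Iz}, who proves convergence for continuous-time analogues of
the iteration by a local Lyapunov analysis of the Schur triangular form. Pairing a
descent inequality with a lower bound on the gradient is a classical scheme of Polyak
\cite{Po}. What we add is that, for the Frobenius norm of a spectral idempotent, both
halves of this scheme hold globally for the discrete iteration and take a few lines
each. None of the results just mentioned is used in the proofs.

Section 2 contains the preliminaries. Convergence is proved in Section 3, which needs
only formula \eqref{spectral} and items 1 and 2 of Proposition \ref{basic}. Section 4
deals with regularity and completes the proof of the Theorem. For completeness,
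Section 5 gives a short proof of the splitting of the derivative
\cite[Theorem 3.2.1]{APS2}, the main tool of that paper, although we do not need it.
We do not discuss the separate question, also studied in \cite{APS2}, of when the
limit is independent of $\la$.

\section{Preliminaries.}

We write $\mat$ for the $r\times r$ complex matrices, $\|\cdot\|$ for the operator
norm, $\|\cdot\|_2$ for the Frobenius norm, and $[A,B]=AB-BA$. Recall that
$\|AXB\|_2\le\|A\|\,\|X\|_2\,\|B\|$. For $c\ge1$, let $\cK_c$ be the set of
invertible matrices $T$ with $\|T\|\le c$ and $\|T^{-1}\|\le c$. \emph{Analytic}
means real analytic, and submanifolds are embedded.

\subsection{Iteration near a manifold of fixed points}

The next lemma, of a familiar type in local dynamics, is not used until Section 4.

\begin{lem}\label{analytic}
Let $F\subseteq M$ be analytic submanifolds of a Euclidean space, and let $f:M\to M$
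be an analytic map which fixes every point of $F$. Suppose that
\begin{enumerate}
\item[(a)] for every $z\in M$, the sequence $f^n(z)$ converges to a point
$f^\infty(z)\in F$;
\item[(b)] for every $z_0\in F$ there are $C>0$, $q\in(0,1)$ and a neighborhood of
$z_0$ in $M$ on which $\dist(f^n(z),F)\le Cq^n|z-z_0|$ for all $n\ge1$.
\end{enumerate}
Then $f^\infty$ is analytic.
\end{lem}

\begin{proof}
By (a) and the identity $f^\infty=f^\infty\circ f^n$, it suffices to work near a
point $z_0\in F$. Take analytic coordinates $(x,y)\in\R^k\times\R^l$ centered at
$z_0$ in which $F=\{y=0\}$, and write $f=(u,v)$. Then
\begin{equation}\label{fixed}
u(x,0)=x,\qquad v(x,0)=0 .
\end{equation}
Let $A=\partial_yv(0,0)$. By \eqref{fixed} and the chain rule, for fixed $n$ and $y$
the second component of $f^n(0,ty)$ is $tA^ny+o(t)$ as $t\to0$. Near $z_0$, the size
of the second coordinate is at most a constant times the distance to $F$. Hence (b)
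gives $\|A^n\|=O(q^n)$, and the spectral radius of $A$ is less than $1$. Fix any
$\rho<1$ greater than this spectral radius, and a norm on $\C^l$ for which
$\|A\|<\rho$.

The power series of $u$ and $v$ extend $f$ holomorphically to a set
$\{(x,y)\in\C^k\times\C^l:|x|,|y|<\varepsilon\}$, where \eqref{fixed} remains true.
If $\varepsilon$ is small, then $\|\partial_yv\|\le\rho$ and $\|\partial_yu\|\le K$ on
this set, for some $K\ge1$. Therefore
$$
|v(x,y)|\le\rho|y|,\qquad |u(x,y)-x|\le K|y| .
$$
It follows that $f$ does not increase $\nu(x,y)=|x|+K|y|/(1-\rho)$, so it maps the
complex open set $\{\nu<\varepsilon\}$ into itself. Every orbit $(x_n,y_n)$ in this
set satisfies $|y_n|\le\varepsilon\rho^n$ and $|x_{n+1}-x_n|\le K\varepsilon\rho^n$.
Thus the holomorphic maps $f^n$ converge uniformly there, and their limit is
holomorphic by Weierstrass' theorem. Its restriction to the real points is $f^\infty$.
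\end{proof}

\subsection{Spectral idempotents and similarity orbits}\label{idem}

Let $\chi(z)=\prod_{j=1}^k(z-\mu_j)^{m_j}$ have degree $r$, with distinct $\mu_j$.
Let $p_j$ be the polynomial of degree less than $r$ which is congruent to $1$ modulo
$(z-\mu_j)^{m_j}$ and to $0$ modulo $(z-\mu_i)^{m_i}$ for $i\ne j$. For simple roots
these are the Lagrange polynomials. If $T$ has characteristic polynomial $\chi$, then
the matrices $p_j(T)$ are its spectral idempotents, and
\begin{equation}\label{spectral}
T=\sum_{j=1}^k\mu_j\,p_j(T)\qquad\text{if $T$ is diagonalizable.}
\end{equation}

Let $D$ be diagonal. The orbit $\cS(D)$ is closed, because it consists of the matrices
which have the characteristic polynomial of $D$ and are annihilated by the minimal
polynomial of $D$. Its normal elements form the compact set $\cU(D)$. As closed orbits
of analytic Lie group actions, $\cS(D)$ and $\cU(D)$ are analytic submanifolds of
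$\mat$.

\subsection{$\la$-Aluthge transforms}

\begin{prop}\label{basic}
Let $\la\in(0,1)$.
\begin{enumerate}
\item $\Al$ fixes the normal matrices, commutes with unitary conjugations and
respects orthogonal direct sums. Also, $\|\Al(T)\|\le\|T\|$.
\item If $T\in\cK_c$, then $\Al(T)=|T|^\la T|T|^{-\la}$ and $\Al(T)\in\cK_c$.
\item If $\cX\subseteq\mat$ is an analytic submanifold on which the rank is constant,
then $(\la,T)\mapsto\Al(T)$ is analytic on $(0,1)\times\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
Items 1 and 2 are immediate from the definition and, for invertible $T$, from
$\Al(T)^{-1}=|T|^{\la-1}U^*|T|^{-\la}$. For item 3, fix $T_0\in\cX$ and a circle
$\Gamma$ in the open right half-plane which surrounds the nonzero eigenvalues of
$T_0^*T_0$. The matrix
$$
H_\alpha(T)=\frac1{2\pi i}\int_\Gamma z^{\alpha/2}(zI-T^*T)^{-1}\,dz
$$
is analytic in $(\alpha,T)$, for $\alpha\in\R$ and $T$ near $T_0$. For $T\in\cX$ near
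$T_0$, the rank condition ensures that $\Gamma$ surrounds all the nonzero eigenvalues
of $T^*T$. Hence $\Al(T)=H_\la(T)\,T\,H_{-\la}(T)$.
\end{proof}

\section{Convergence}

\subsection{Reduction to invertible matrices}\label{reduction}

The matrix $\Al(T)$ vanishes on $\ker T$ and has its range in $(\ker T)^\perp$. So
there is an operator $T'$ on $(\ker T)^\perp$, which we regard as a matrix in some
orthonormal basis, such that
\begin{equation}\label{split}
\Al(T)=T'\oplus0,\qquad\text{and hence}\qquad \Al^{n+1}(T)=\Al^n(T')\oplus0 .
\end{equation}
If $T$ is singular, then $T'$ has smaller size. By induction on $r$, convergence to a
normal matrix need only be proved for invertible matrices.

For the uniform estimates we record a little more. Since
$\Al(T)|T|^\la=|T|^\la T$, the matrix $T'$ is similar to the operator induced by $T$
on $\C^r/\ker T$. Let $D\ne0$ be diagonal, and let $D'$ be the diagonal matrix formed
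by its nonzero entries. For $T\in\cS(D)$ we get $T'\in\cS(D')$, and so
$\Al(T)\in\cS(D)$. As the singular values of $T'$ have product $|\det D'|$,
\begin{equation}\label{bounds}
\|T'\|\le\|T\|,\qquad \|(T')^{-1}\|\le\|T\|^{\rk D-1}/|\det D'| .
\end{equation}

\subsection{Two inequalities}

\begin{lem}\label{descent}
Let $T\in\cK_c$, let $X$ commute with $T$, and put
$\widetilde X=|T|^\la X|T|^{-\la}$ and $a=\la(1-\la)/(2c^{10})$. Then
$$
\|\widetilde X-X\|_2\le c\,\|[T^*,X]\|_2
\qquad\text{and}\qquad
\|X\|_2^2-\|\widetilde X\|_2^2\ge a\,\|[T^*,X]\|_2^2 .
$$
\end{lem}

\begin{proof}
Since $TXT^{-1}=X$, $|T|=U^*T$ and $|T|^2=T^*T$, we have
\begin{equation}\label{two}
|T|X|T|^{-1}=U^*XU,\qquad Y:=|T|^2X|T|^{-2}-X=[T^*,X]\,(T^*)^{-1}.
\end{equation}
Choose an orthonormal basis in which $|T|=\diag(s_1,\dots,s_r)$, and let
$t_{ij}=s_i^2/s_j^2\in(0,c^4]$. Then $\widetilde X_{ij}=t_{ij}^{\la/2}X_{ij}$ and
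$Y_{ij}=(t_{ij}-1)X_{ij}$. As $|t^{\la/2}-1|\le|t-1|$ for $t>0$, we obtain
$\|\widetilde X-X\|_2\le\|Y\|_2\le c\,\|[T^*,X]\|_2$.

Taking Frobenius norms in the first identity of \eqref{two} gives
$\sum_{i,j}(t_{ij}-1)|X_{ij}|^2=0$. Consequently
$$
\|X\|_2^2-\|\widetilde X\|_2^2=\sum_{i,j}g(t_{ij})\,|X_{ij}|^2,
\qquad\text{where}\quad g(t)=1+\la(t-1)-t^\la .
$$
Now $g(1)=g'(1)=0$, and $g''(t)=\la(1-\la)t^{\la-2}\ge\la(1-\la)c^{-8}=2ac^2$ on
$(0,c^4]$. So $g(t)\ge ac^2(t-1)^2$ on this interval, and the sum is at least
$ac^2\|Y\|_2^2\ge a\,\|[T^*,X]\|_2^2$.
\end{proof}

With respect to its range and the orthogonal complement of its range, an idempotent
has the form $E=\left(\begin{smallmatrix}I&B\\0&0\end{smallmatrix}\right)$. We put
$\delta(E)=\|B\|_2$, so that
$$
\delta(E)^2=\|E\|_2^2-\rk E .
$$

\begin{lem}\label{lower}
Let $\|T\|\le c$, and let $p(z)=\sum_k\gamma_kz^k$ be a polynomial such that $E=p(T)$
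is idempotent. Put $b=1+\sum_{k\ge1}k|\gamma_k|c^{k-1}$. Then
$$
\delta(E)\le b\,\|[T^*,E]\|_2\le b^2\,\|[T^*,T]\|_2 .
$$
\end{lem}

\begin{proof}
The identity $[A^k,Z]=\sum_{i=0}^{k-1}A^i[A,Z]A^{k-1-i}$, for $A=T^*$ and for $A=T$,
shows that every matrix $Z$ satisfies
$$
\|[E^*,Z]\|_2\le b\,\|[T^*,Z]\|_2,\qquad \|[E,Z]\|_2\le b\,\|[T,Z]\|_2 .
$$
The upper right block of $[E^*,E]$ is $B$, so $\delta(E)\le\|[E^*,E]\|_2$. Take $Z=E$
in the first inequality and $Z=T^*$ in the second.
\end{proof}

\subsection{Convergence of the iterates}

\begin{thm}\label{conv}
\leavevmode
\begin{enumerate}
\item For every $T\in\mat$ and $\la\in(0,1)$, the sequence $\Al^n(T)$ converges to a
normal matrix $\Al^\infty(T)$.
\item Let $\cX=\cS(D)$ with $D$ diagonal, or $\cX=\Dr$. For every compact set
$Q\subseteq(0,1)\times\cX$ there are $C>0$ and $q\in(0,1)$ such that
\begin{equation}\label{rate}
\|\Al^n(T)-\Al^\infty(T)\|_2\le Cq^n\,\big\|[\Al(T)^*,\Al(T)]\big\|_2
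\qquad\text{for }(\la,T)\in Q,\ n\ge1 .
\end{equation}
In particular, the convergence is uniform on $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
1. By Section \ref{reduction} we may assume that $T\in\cK_c$ for some $c$. Then all
the matrices $T_n=\Al^n(T)$ lie in $\cK_c$ and are similar to $T$. Let $p$ be one of
the polynomials $p_j$ associated with their characteristic polynomial, and put
$E_n=p(T_n)$ and $\delta_n=\delta(E_n)$. The idempotent $E_n$ commutes with $T_n$, and
$E_{n+1}=|T_n|^\la E_n|T_n|^{-\la}$ has the same rank as $E_n$. The two lemmas give
$$
\delta_n^2-\delta_{n+1}^2\ \ge\ a\,\|[T_n^*,E_n]\|_2^2\ \ge\ ab^{-2}\,\delta_n^2 .
$$
Hence $\delta_n\le q^n\delta_0$ with $q=(1-ab^{-2})^{1/2}\in(0,1)$, and
\begin{equation}\label{step}
\|E_{n+1}-E_n\|_2\le c\,\|[T_n^*,E_n]\|_2\le\frac{c}{\sqrt a}\,\delta_n
\le\frac{cb^2}{\sqrt a}\;q^n\,\|[T^*,T]\|_2 .
\end{equation}
So each sequence $p_j(T_n)$ converges. If $T$ is diagonalizable, this already shows
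that $T_n=\sum_j\mu_jp_j(T_n)$ converges.

Whether or not $T$ is diagonalizable, Lemma \ref{descent} applied to $T_n$ with
$X=T_n$ yields $a\sum_n\|[T_n^*,T_n]\|_2^2\le\|T\|_2^2$. Thus every limit point $N$
of the bounded sequence $T_n$ is normal. It has the characteristic polynomial of $T$,
so by \eqref{spectral}
$$
N=\sum_j\mu_j\,p_j(N)=\sum_j\mu_j\lim_{n\to\infty}p_j(T_n).
$$
There is therefore exactly one limit point.

2. The case $D=0$ is trivial. Otherwise, let $(\la,T)$ range over $Q$, and consider
the invertible diagonalizable matrices $T'$ of \eqref{split}. They lie in a single
$\cK_c$, by \eqref{bounds} for $\cS(D)$ and by Proposition \ref{basic} for $\Dr$.
Their polynomials $p_j$ are fixed in the first case. In the second case they have
bounded coefficients, because the eigenvalues stay bounded and uniformly separated.
Finally, $\la(1-\la)$ is bounded away from $0$. So \eqref{step} holds for all these
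$T'$ with common constants. Summing it over the steps from $n-1$ onwards, and using
\eqref{spectral}, $|\mu_j|\le c$ and \eqref{split}, we get \eqref{rate}.
\end{proof}

\section{Regularity of the limit map}

\subsection{On a similarity orbit}

\begin{thm}\label{regorb}
Let $D\in\mat$ be diagonal, invertible or not. Then $(\la,T)\mapsto\Al^\infty(T)$ is
analytic on $(0,1)\times\cS(D)$, and each $\Al^\infty$ is a retraction of $\cS(D)$
onto $\cU(D)$.
\end{thm}

\begin{proof}
The limits are normal elements of the closed set $\cS(D)$, and normal matrices are
fixed, so $\Al^\infty$ is a retraction onto $\cU(D)$. Apply Lemma \ref{analytic} to
$$
M=(0,1)\times\cS(D),\qquad F=(0,1)\times\cU(D),\qquad f(\la,T)=(\la,\Al(T)).
$$
The map $f$ is analytic by Proposition \ref{basic}, and (a) has just been checked.
The analytic function $z=(\la,T)\mapsto[\Al(T)^*,\Al(T)]$ vanishes at each $z_0\in F$,
so it is $O(|z-z_0|)$ near $z_0$. Thus (b) follows from \eqref{rate}, applied to a
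compact neighborhood of $z_0$.
\end{proof}

\subsection{Distinct eigenvalues}

\begin{thm}\label{regdist}
The map $(\la,T)\mapsto\Al^\infty(T)$ is analytic on $(0,1)\times\Dr$.
\end{thm}

\begin{proof}
Let $\cN$ be the set of normal matrices in $\Dr$. The characteristic polynomial is
preserved, so $\Al$ maps $\Dr$ into itself and the limits lie in $\cN$. The preceding
proof applies, with $\Dr$ and $\cN$ in place of $\cS(D)$ and $\cU(D)$, once we know
that $\cN$ is an analytic submanifold.

Let $N\in\cN$ have eigenvalues $d=(d_1,\dots,d_r)$, with Lagrange polynomials $p_j$,
and let $D=\diag(d)$. For $T$ near $N$, the eigenvalue $\mu_j(T)$ near $d_j$ is simple,
so it and its spectral idempotent $E_j(T)$ are analytic in $T$. The maps
$$
T\longmapsto\Big(\mu(T),\ \sum_jd_jE_j(T)\Big),\qquad
(\mu,S)\longmapsto\sum_j\mu_j\,p_j(S)
$$
are mutually inverse analytic maps between neighborhoods of $N$ in $\mat$ and of
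$(d,N)$ in $\C^r\times\cS(D)$. A diagonalizable matrix is normal exactly when its
spectral idempotents are Hermitian. Hence $\cN$ corresponds locally to the submanifold
$\C^r\times\cU(D)$.
\end{proof}

The Theorem of the Introduction is now proved.

\section{The derivative at a normal matrix}

Fix an invertible $D=\diag(d_1,\dots,d_r)$. Put
$\omega_{ij}=\bar d_id_j/|d_id_j|$ and
$$
k_{D,\la}=\max\left\{
\max_{|d_i|\ne|d_j|}\frac{|d_i|^\la|d_j|^{1-\la}+|d_i|^{1-\la}|d_j|^\la}{|d_i|+|d_j|},\
\max_{\omega_{ij}\ne1}|1-\la+\la\omega_{ij}|\right\},
$$
where an empty maximum is $0$. With $h=\log|d_j/d_i|$, the fraction equals
$\cosh((\frac12-\la)h)/\cosh(\frac h2)$. Together with the strict convexity of the unit
disc, this shows that $k_{D,\la}<1$. For $N\in\cU(D)$, let $L_N$ be the derivative of
$\Al$ at $N$, acting on the tangent space $\Tan_N\cS(D)$ with the Frobenius norm.

\subsection{The invariant splitting}

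As in \cite{APS2}, we use the Dalecki\u\i--Kre\u\i n formula
\cite[Theorem V.3.3]{Bh}: for a real $C^1$ function $\varphi$ on an open interval, the
derivative of $H\mapsto\varphi(H)$ on Hermitian matrices, at $\diag(x_1,\dots,x_r)$,
multiplies the $(i,j)$ entry by the divided difference of $\varphi$ at $x_i,x_j$ (which
is $\varphi'(x_i)$ if $x_i=x_j$). The rest of the computation reduces to the trace of
a $2\times2$ matrix.

\begin{thm}[{\cite[Theorem 3.2.1]{APS2}}]\label{splitting}
For $N\in\cU(D)$, let $\cE^s_{N,\la}$ be the range of $I-L_N$. Then
\begin{enumerate}
\item $\Tan_N\cS(D)=\cE^s_{N,\la}\oplus\Tan_N\cU(D)$, and both summands are
$L_N$-invariant;
\item $L_N$ has norm at most $k_{D,\la}$ on $\cE^s_{N,\la}$, and is the identity on
$\Tan_N\cU(D)$;
\item $\cE^s_{N,\la}=V\cE^s_{D,\la}V^*$ if $N=VDV^*$ with $V$ unitary;
\item the projection onto $\cE^s_{N,\la}$ along $\Tan_N\cU(D)$ is smooth in $(\la,N)$.
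\end{enumerate}
\end{thm}

\begin{proof}
Since $\Al$ commutes with unitary conjugations, item 3 holds, and it suffices to prove
items 1 and 2 for $N=D$. Differentiating $\Al(T)=PTP^{-1}$, where $P=(T^*T)^{\la/2}$,
gives $L_DX=(|D|^\la X+[\dot P,D])\,|D|^{-\la}$, with $\dot P$ the derivative of $P$ in
the direction $X$. If $m_{ij}$ is the divided difference of $x^{\la/2}$ at
$|d_i|^2,|d_j|^2$, this reads
\begin{equation}\label{entries}
(L_DX)_{ij}=|d_j|^{-\la}\Big(|d_i|^\la X_{ij}
+m_{ij}(d_j-d_i)\big(\bar d_iX_{ij}+d_j\overline{X_{ji}}\big)\Big).
\end{equation}
The space $\Tan_D\cS(D)=\{[A,D]:A\in\mat\}$ is the orthogonal sum, over the pairs
$i<j$ with $d_i\ne d_j$, of the spaces $W_{ij}$ of matrices supported on the entries
$(i,j)$ and $(j,i)$. Identify $W_{ij}$ isometrically with $\C^2$ by
$X\mapsto(X_{ij},\overline{X_{ji}})$. By \eqref{entries}, $L_D$ acts on $W_{ij}$ as a
complex $2\times2$ matrix $L^{ij}$. The space $\Tan_D\cU(D)=\{[A,D]:A^*=-A\}$ is the
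sum of the complex lines spanned by the vectors $(d_j-d_i,\ \bar d_j-\bar d_i)\in W_{ij}$.
These vectors are fixed by $L_D$, because $\Al$ fixes $\cU(D)$ pointwise.

Thus $L^{ij}$ has the eigenvalue $1$, and its other eigenvalue $\kappa_{ij}$ is its
trace minus $1$. With $s=|d_i|$, $t=|d_j|$, $m=m_{ij}$ and $\omega=\omega_{ij}$,
$$
\kappa_{ij}=t^{-\la}\big(s^\la+m(st\omega-s^2)\big)
+s^{-\la}\big(t^\la+m(st\omega-t^2)\big)-1 .
$$
If $s=t$, then $\omega\ne1$ and $m=\frac\la2s^{\la-2}$, so
$\kappa_{ij}=1-\la+\la\omega$. If $s\ne t$, then $m=(t^\la-s^\la)/(t^2-s^2)$, and with
$h=\log(t/s)$ we find
$$
\kappa_{ij}=\frac{\sinh((1-\la)h)}{\sinh h}+\omega\,\frac{\sinh(\la h)}{\sinh h}.
$$
The two quotients are positive and add up to $\cosh((\frac12-\la)h)/\cosh(\frac h2)$.
In both cases $|\kappa_{ij}|\le k_{D,\la}<1$. Hence $\cE^s_{D,\la}$ is the orthogonal
sum of the $\kappa_{ij}$-eigenlines, which proves items 1 and 2.

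On $W_{ij}$ the projection of item 4 is $(I-L^{ij})/(1-\kappa_{ij})$, which is smooth
in $\la$. Item 4 follows from item 3, since the submersion $V\mapsto VDV^*$ onto
$\cU(D)$ has smooth local sections.
\end{proof}

\begin{rem}
The stable manifolds of \cite{APS2} now appear as a consequence. Fix $\la$, and follow
the proof of Lemma \ref{analytic} for $f=\Al$ on $\cS(D)$, at a point $N\in\cU(D)$.
The matrix $A$ of that proof is similar to the restriction of $L_N$ to
$\cE^s_{N,\la}$. So every $T\in\cS(D)$ satisfies
$\|\Al^n(T)-\Al^\infty(T)\|_2=O(\rho^n)$ for each $\rho\in(k_{D,\la},1)$. By
Weierstrass' theorem, the derivative of $\Al^\infty$ at $N$ is $\lim_nL_N^n$, the
projection onto $\Tan_N\cU(D)$ along $\cE^s_{N,\la}$. Hence, near $N$, the fiber
$\{T\in\cS(D):\Al^\infty(T)=N\}$ is an analytic submanifold with tangent space
$\cE^s_{N,\la}$ at $N$.
\end{rem}

\end{document}
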